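# Provable Surrogate-Guided Discovery in Higher-Order Black-Box Landscapes with Near-Linear Query Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

To find the good configurations in every region of a black-box landscape, a surrogate must be accurate even where no samples were taken. Factorization Machines (FM) and the Latent-Quadratic Interaction Embedding Transformer (QET) supply Hamiltonians for quantum samplers, but give no such guarantee. For dense order-$r$ interactions among $d$ bits, known general guarantees cost on the order of $d^r$ evaluations.

We introduce *Filtered Interaction Sampling* (FIS). For every fixed $r\ge2$, it uses $O(d\varepsilon^{-2}\log^{2r-1}d)$ exact evaluations. Its error at all $2^d$ configurations is at most $\varepsilon$ times a given bound on the total interaction strength, plus a term for interactions above order $r$. The surrogate compiles exactly into a quadratic Hamiltonian of size $O(d/\varepsilon^2)$, and it determines a near-optimal configuration in every cell of every diversity archive.

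We prove that this budget is optimal up to logarithmic factors, until plain interpolation becomes cheaper. We also prove that deterministic learners need $\Omega(d^r)$ evaluations, and that FM and QET cannot meet the guarantee with any budget. All results are theoretical.

## 1 Introduction

In stress testing, materials design and software validation, one good configuration is seldom enough. The user wants the best configuration of each structural type, including the rare types, and every evaluation is expensive.

Classical quality-diversity methods fill an archive by evaluating its members, so their cost grows with the number of cells. Polynomial surrogates avoid this dependence. However, known ways of making a dense order-$r$ surrogate accurate everywhere amount to learning its $\Theta(d^r)$ coefficients [2].

Quantum samplers such as QAOA [3] add the requirement of an explicit Hamiltonian, preferably a quadratic one. Gopalakrishnan and Birru [1] learn this Hamiltonian with QET, which is intended to absorb higher-order dependencies. On 24- and 27-bit benchmarks they report about twice the tail discoveries of most classical baselines, and an exclusive yield of 4–5%. These findings are empirical and do not bound what the method misses.

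We give a surrogate-to-Hamiltonian method with such a bound. FIS samples interactions according to their strength, using only function values, and reweights them so that their sum is unbiased. The main obstacles are that interactions of opposite sign cancel in every evaluation and that reweighting requires exactly known sampling probabilities.

We contribute three results:

- **Uniform Higher-Order Surrogates:** A budget nearly linear in $d$ suffices at every fixed interaction order. No sparsity, rank or sign assumption is needed, and the order need not be exact (Theorem 1).
- **Complete Discovery at Near-Optimal Cost:** One surrogate serves all archive cells, tail regions and utility thresholds (Corollary 1). No algorithm can improve the resulting budget by more than logarithmic factors (Theorem 2).
- **Separation from Existing Surrogates:** On an explicit cubic landscape, any thresholded FM or QET that retains all optima has exponentially small precision, while FIS is exact (Proposition 1). Deterministic learners need almost full interpolation (Proposition 2).

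## 2 Related Work

Our method draws on diversity-driven search, polynomial surrogates, quantum-assisted optimization and randomized sketching.

### 2.1 Diversity-Driven Search

MAP-Elites [4] keeps the best evaluated point in each cell of a chosen partition. Runtime guarantees exist for particular objectives and partitions [5, 6]. Our budget does not depend on the partition, which may be chosen after all evaluations are finished.

### 2.2 Polynomial Surrogates

Mean-square learning is cheap for functions of small Fourier $\ell_1$ norm [7] and for bounded low-degree functions [8], but it does not control rare configurations.

The closest work is by van Doornmalen, Molina, Verdugo and Verschae [2]. They show that uniformly learning degree-$r$ functions with values in $[-1,1]$ takes $\Theta(d^r)$ exact evaluations, or $\Theta(d^{r+1})$ noisy ones. Erginbas et al. [9] recover $k$-term polynomials with $O(kr\log d)$ evaluations under a non-cancellation assumption, but a dense landscape has $k=\Theta(d^r)$.

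Near-linear budgets are known for cut functions of nonnegatively weighted graphs [10], with $O(d\varepsilon^{-2}\log^2d)$ queries for approximate Max-Cut [11]. In that special case our bound is one logarithm larger. To our knowledge, no near-linear uniform guarantee was known for general signed or higher-order interactions.

We avoid the lower bound of [2] by measuring error against total interaction strength. For sums of nonnegative local terms, this also gives their range-normalized guarantee (Section 3.4).

### 2.3 Quantum-Assisted Black-Box Optimization

FMQA [12] and QET [1] pass a fitted quadratic model to a quantum solver. Wang et al. [13] add learned slack variables to capture higher orders. Exact quadratization of degree-$r$ functions can require $\Omega(d^{r/2})$ auxiliary bits [14]. Our approximate construction uses $O(d/\varepsilon^2)$ and has a proven error.

### 2.4 Sampling Known vs. Hidden Interactions

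When the coefficients are known, sampling $O(d/\varepsilon^2)$ of them gives a uniform approximation. This is Maurey's argument, used on the cube by Bruck and Smolensky [15]. Our task is to carry out such sampling through a black box.

We borrow subsampling at geometric rates [16], random-threshold sampling [17], tree search for heavy coefficients [7], and the idea of composing $\ell_1$ sketches across tensor modes [18, 19]. The sketching results assume direct linear access to a vector or a fixed-order tensor. We have only Boolean evaluations, in which all orders are mixed.

## 3 Methodology

FIS has three phases: (A) sampling interactions through the oracle, (B) compiling them into a Hamiltonian, and (C) searching that Hamiltonian with no further oracle calls.

### 3.1 Filtered Interaction Sampling

#### 3.1.1 Setting

The oracle returns exact values of an arbitrary function $f:\{0,1\}^d\to\mathbb R$. Identify $x$ with the spins $s_i=1-2x_i$, and write

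$$f=\sum_Tc_T\chi_T=\sum_Sa_Sx^S,\qquad \chi_T=\prod_{i\in T}s_i,\quad x^S=\prod_{i\in S}x_i .$$

For any other function $h$, let $\hat h(T)$ be its coefficient of $\chi_T$.

Fix an order $r\ge2$ and a failure probability $\delta\in(0,1)$. The letter $C$ and all implicit constants depend only on $r$ and $\delta$. The *interaction strength* and the *higher-order remainder* are

$$W=\sum_{1\le|T|\le r}|c_T|,\qquad \Gamma=\sum_{|T|>r}|T|^r|c_T| .$$

The algorithm receives $\varepsilon\in(0,1]$ and a positive bound $M\ge W+\Gamma$.

#### 3.1.2 Filters

Let $s^A$ be $s$ with the spins in $A$ flipped. Two evaluations of $h$ give

$$D_Ah(s)=\tfrac12\big(h(s)-h(s^A)\big)=\sum_{|T\cap A|\text{ odd}}\hat h(T)\chi_T(s).$$

Applying $D_{\{i\}}$ for every $i\in S$ gives $h_S=\sum_{T\supseteq S}\hat h(T)\chi_T$, at a cost of $2^{|S|}$ evaluations. Expanding $\chi_T=\prod_{i\in T}(1-2x_i)$ shows that

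$$a_S=(-2)^{|S|}\sum_{T\supseteq S}c_T=(-2)^{|S|}f_S\big|_{x=0}.\tag{1}$$

Thus any chosen $a_S$ with $|S|\le r$ can be read exactly at constant cost.

#### 3.1.3 Probes

Let $J=\lceil\log_2d\rceil$. Define random variables

$$Z_0(h)=|h(s)|,\qquad Z_\rho(h)=|h(s)|+\sum_{j=0}^J2^jZ_{\rho-1}(D_{A_j}h).$$

Here $s$ is uniform, $A_j$ contains each index with probability $2^{-j-1}$, and all choices are independent. One draw costs $O(J^\rho)$ nonadaptive evaluations.

Set $c=2^{-r-1}24^{-r}$. The algorithm uses two subroutines, each based on $C\log d$ fresh draws.

- **Estimate$(S)$** draws copies of $Z_{r-|S|}(f_S)$. It returns the largest number $v_S$ such that a fraction at least $c/2$ of the draws are $\ge v_S$.
- **Test$(S,G,t)$** draws copies of $Z_{r-|S|-1}(D_Bf_S)$, each with a new uniform subset $B\subseteq G$. It passes if a fraction at least $c/16$ of the draws are $\ge t/2$.

**Algorithm 1 (FIS).** Let $C_0$ be a sufficiently large constant, $\theta=\varepsilon^2M/(C_0d)$ and $k=\lceil C_0d/\varepsilon^2\rceil$. Sets that are not kept have weight $w_S=0$.

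1. **Initialization.** Keep every singleton, with weight $1$.
2. **Expansion.** For $\ell=1,\dots,r-1$ and each kept $S$ of size $\ell$:
   - Draw independent uniform $U_i\in(0,1]$ for all $i>\max S$.
   - For $0\le j<J$, set $G_j=\{i:2^{-j-1}<U_i\le2^{-j}\}$ and $t_j=2^{-j-1}\theta/w_S$. Descend the binary tree of dyadic intervals $I\subseteq[2^J]$, continuing below $I$ only if Test$(S,G_j\cap I,t_j)$ passes.
   - Call $i$ a *candidate* if $U_i\le2^{-J}$, or if $i\in G_j$ and its leaf is reached and passes in search $j$.
   - For each candidate, set $S'=S\cup\{i\}$, run Estimate$(S')$, and compute
   $$p_{S'}=\min\{1,\max\{2^{-J},\,w_Sv_{S'}/\theta\}\}.$$
   If $U_i\le p_{S'}$, keep $S'$ with weight $w_{S'}=w_S/p_{S'}$.
3. **Readout.** Use (1) to form $g_0=a_\emptyset+\sum_{S\ne\emptyset}w_Sa_Sx^S$.
4. **Compression.** If $g_0$ has at most $k$ nonconstant terms, return $g=g_0$. Otherwise let $L=\sum_{S\ne\emptyset}w_S|a_S|$, draw $S_1,\dots,S_k$ independently with probabilities $w_S|a_S|/L$, and return
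$$g=a_\emptyset+\frac Lk\sum_{u=1}^k\operatorname{sgn}(a_{S_u})\,x^{S_u}.$$

The run is aborted if it would exceed the budget in Theorem 1.

### 3.2 Quantum-Assisted Sampling

#### 3.2.1 Quadratic Hamiltonian

Apply the identity

$$-x^S=-1+\sum_{i\in S}(1-x_i)\prod_{j\in S,\,j<i}x_j$$

to the negative terms of $g$. This gives $g=\alpha_0+\sum_u\alpha_u\prod_{\lambda\in L_u}\lambda(x)$, with at most $rk$ products and $\alpha_u>0$ for $u\ge1$. Each $L_u$ is a set of at most $r$ literals $x_i$ or $1-x_i$. Following the standard product gadget [20], define

$$Q(x,z)=\alpha_0+\sum_u\alpha_uz_u\Big(2\sum_{\lambda\in L_u}\lambda(x)-2|L_u|+1\Big),\qquad z_u\in\{0,1\}.$$

The bracket equals $1$ if all its literals hold, and is at most $-1$ otherwise. Hence

$$g(x)=\max_zQ(x,z),\tag{2}$$

and the maximizing $z$ is unique. So $H_C=-Q$ is an Ising Hamiltonian with $O(d/\varepsilon^2)$ qubits and couplings, whose ground states correspond one-to-one to the maximizers of $g$.

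#### 3.2.2 Execution

Gate-based hardware can omit the auxiliary bits. The phase operator $e^{-i\gamma g}$ is a product of at most $k$ diagonal gates, each on at most $r$ qubits. One QAOA layer therefore needs $d$ qubits and $O(d/\varepsilon^2)$ two-qubit gates. A dense FM or QET Hamiltonian has $\Theta(d^2)$ couplings.

### 3.3 Theoretical Properties

**Theorem 1.** *For every $f$ with $W+\Gamma\le M$, FIS makes at most $Cd\varepsilon^{-2}\log^{2r-1}d$ oracle calls, in $O(\log d)$ batches and polynomial time. With probability at least $1-\delta$, it returns a polynomial $g$ of degree at most $r$ with $O(d/\varepsilon^2)$ terms, representable as in (2), such that*

$$\max_x|f(x)-g(x)|\le\Delta:=\varepsilon M+C\Gamma .$$

The proof uses the amount by which a coefficient outweighs all of its supersets:

$$e_h(P)=\max\Big\{0,\ |\hat h(P)|-\sum_{T\supsetneq P}|\hat h(T)|\Big\}.$$

For $1\le|S|\le r$, define

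$$\nu(S)=\sum_{P\supseteq S,\,|P|\le r}e_f(P),\qquad \mu(S)=\sum_{T\supseteq S}|T|^{r-|S|}|c_T| .$$

Let $\tau(S)$ be the part of $\mu(S)$ with $|T|>r$, and let $\Psi_S(t)=\Pr[Z_{r-|S|}(f_S)\ge t]$. We abbreviate $S\cup\{i\}$ to $S\cup i$.

Counting how often each $T$ occurs gives, for $|S|<r$ and $1\le\ell\le r$,

$$\sum_{i\notin S}\mu(S\cup i)\le\mu(S),\quad \sum_{i\notin S}\tau(S\cup i)\le\tau(S),\quad \sum_{|S|=\ell}\mu(S)\le r^rM,\quad \sum_{|S|=\ell}\tau(S)\le\Gamma .\tag{3}$$

#### 3.3.1 Probes Overcome Cancellation

**Lemma 1.**

*(a) If $\hat h(\emptyset)=0$, then $\mathbb EZ_\rho(h)\le(J+2)^\rho\sum_T|T|^\rho|\hat h(T)|$.*

*(b) $\Psi_S(c\,\nu(S))\ge c$.*

*(c) If $|S|<r$, $i\in G$, $G\cap S=\emptyset$ and $B\subseteq G$ is uniform, then*
$$\Pr[Z_{r-|S|-1}(D_Bf_S)\ge t/2]\ge\tfrac12\Psi_{S\cup i}(t).$$

*Proof.* (a) The case $\rho=0$ is the triangle inequality. A set $T$ survives $D_{A_j}$ with probability at most $|T|2^{-j-1}$. By induction, each of the $J+2$ summands of $Z_\rho$ has mean at most $(J+2)^{\rho-1}\sum_T|T|^\rho|\hat h(T)|$.

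(b) Take any $h$, $S$ and $\rho$ with $|S|+\rho\le r$. Let $V$ be the sum of $e_h(P)$ over all $P\supseteq S$ with $|P\setminus S|\le\rho$. We prove by induction on $\rho$ that

$$\mathbb E\min\{Z_\rho(h),t\}\ge c_\rho t\quad\text{for }0\le t\le V,\qquad c_\rho=2^{-r}24^{-\rho}.\tag{4}$$

We may assume $V>0$. Since $\min\{Z,t\}\ge(t/V)\min\{Z,V\}$, it suffices to treat $t=V$.

At every point, $|h_S(s)|\ge e_h(S)$. Also, $h_S(s)$ is a signed average of the $2^{|S|}$ values $h(s^B)$ with $B\subseteq S$. Hence $\Pr[|h(s)|\ge e_h(S)]\ge2^{-r}$. This settles the case $\rho=0$, and also the case $e_h(S)\ge V/2$.

In the remaining case, let $V_i$ be the contribution to $V$ of the sets with $\min(P\setminus S)=i$. Then $V/2\le\sum_iV_i\le V$. Let $y_j$ be the $2^j$-th largest $V_i$, or $0$ if there is none. Grouping the sorted values into dyadic blocks gives

$$V/2\le\sum_iV_i\le Y:=\sum_{j=0}^J2^jy_j\le2\sum_iV_i\le2V .$$

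Fix $j$ with $y_j>0$. Examine the $2^j$ indices with the largest $V_i$ one at a time, and stop at the first $i$ that lies in $A_j$. Such an $i$ exists with probability at least $1-e^{-1/2}>1/3$. Condition on this $i$.

A set $P$ counted in $V_i$ meets $A_j$ oddly exactly when an even number of its unexamined elements lie in $A_j$. These elements are included independently at rate at most $1/2$, so this has probability at least $1/2$. Let $V'$ be the sum of $e_h(P)$ over the sets counted in $V_i$ that meet $A_j$ oddly. Its conditional mean is at least $V_i/2$.

For each such $P$, the filter $D_{A_j}$ keeps $\hat h(P)$ and can only delete other coefficients. Thus $e_{D_{A_j}h}(P)\ge e_h(P)$. Given $A_j$, apply the induction hypothesis to $D_{A_j}h$ and $S\cup i$, with $t=y_jV'/V_i\le\min\{y_j,V'\}$. Averaging over $A_j$ gives

$$\mathbb E\min\{Z_{\rho-1}(D_{A_j}h),y_j\}\ge c_{\rho-1}y_j/6 .$$

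The sum $\sum_j2^j\min\{Z_{\rho-1}(D_{A_j}h),y_j\}$ is at most $\min\{Z_\rho(h),2V\}$. Therefore

$$\mathbb E\min\{Z_\rho(h),V\}\ge c_{\rho-1}Y/12\ge c_\rho V,$$

which proves (4).

Inequality (4) implies $\Pr[Z_\rho(h)\ge c_\rho V/2]\ge c_\rho/2$. Taking $h=f_S$ and $\rho=r-|S|$ gives $V=\nu(S)$, and (b) follows.

(c) For $B'\subseteq G\setminus\{i\}$,

$$D_{B'\cup i}f_S(s)-D_{B'}f_S(s)=f_{S\cup i}(s^{B'}).$$

With its randomness fixed, $Z_\rho$ is a seminorm. Its law is unchanged by a fixed flip of the input, because filters commute with flips and the evaluation points are uniform. Hence, with $\rho=r-|S|-1$,

$$\Psi_{S\cup i}(t)\le\Pr[Z_\rho(D_{B'\cup i}f_S)\ge t/2]+\Pr[Z_\rho(D_{B'}f_S)\ge t/2].$$

Average over $B'$. ∎

#### 3.3.2 The Probed Mass Controls the Coefficients

**Lemma 2.** *For $1\le|S|\le r$, we have $|a_S|\le C(\nu(S)+\tau(S))$.*

*Proof.* Let $m(S)=\sum_{T\supseteq S}|c_T|$ and $m^+(S)=m(S)-|c_S|$. By (1), it suffices to bound $m(S)$. The definition of $e_f$ gives $m(S)\le e_f(S)+2m^+(S)$.

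If $|S|=r$, then $m^+(S)=\tau(S)$. If $|S|<r$, downward induction and (3) give

$$m^+(S)\le\sum_{i\notin S}m(S\cup i)\le C\sum_{i\notin S}\big(\nu(S\cup i)+\tau(S\cup i)\big)\le C\big(r\nu(S)+\tau(S)\big).\qquad∎$$

#### 3.3.3 Proof of Theorem 1

We analyze the run without the abort rule. There are $O(r)$ bad events below, and the constants are chosen so that their probabilities sum to at most $\delta$. Put $K=(J+2)^{r-2}$.

**Step 1: An ideal run.** Any run makes at most $Cd^{r+1}$ subroutine calls. By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical tail function of $n$ draws is uniformly within $c/32$ of the true one, except with probability $2e^{-2n(c/32)^2}$.

Define an *ideal run* in which any call violating this accuracy uses the true tail function instead. With $n=C\log d$, the real and ideal runs coincide except with arbitrarily small constant probability. We analyze the ideal run.

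Every probe used has depth at most $r-2$. Lemma 1 and Markov's inequality give three facts.

- **(I)** Each estimate satisfies $v_S\ge c\,\nu(S)$ and $\Psi_S(v_S)\ge c/4$. Consequently $v_S\le CK\mu(S)$.
- **(II)** Test$(S,G,t)$ passes if $\Psi_{S\cup i}(t)\ge c/4$ for some $i\in G$, since its true frequency is then at least $c/8$.
- **(III)** If Test$(S,G,t)$ passes, its true frequency is at least $c/32$. Every term of $D_Bf_S$ contains $S$ and meets $G$, so $t\le CK\sum_{i\in G}\mu(S\cup i)$.

Regard all estimates $v_S$ as drawn in advance, independently of the $U_i$. Then $p_{S'}$ is defined for every child $S'=S\cup i$, $i>\max S$, of a kept set $S$.

**Step 2: The sampling probabilities are exact.** Suppose $U_i\le p_{S'}$. If $U_i\le2^{-J}$, then $i$ is a candidate. Otherwise $i\in G_j$ for some $j$, and

$$w_Sv_{S'}/\theta\ge U_i>2^{-j-1}.$$

Thus $v_{S'}>t_j$, and (I) gives $\Psi_{S'}(t_j)\ge c/4$. By (II), every test on the path to $i$ passes, so $i$ is again a candidate.

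Hence $S'$ is kept if and only if $U_i\le p_{S'}$. Given the estimates and the earlier layers, the weights in a new layer are independent, and each has mean equal to its parent's weight. In particular,

$$\mathbb Ew_S=1\qquad(1\le|S|\le r).\tag{5}$$

**Step 3: Cost.** Fix a kept $S$, a level $j$ and a depth in the interval tree. The groups tested at that depth are disjoint. By (III), at most $CK\sum_{i\in G_j}\mu(S\cup i)/t_j$ of them pass. Since $\Pr[i\in G_j]=2^{-j-1}$, (3) bounds the conditional mean of this number by $CKw_S\mu(S)/\theta$.

Each passing test causes at most two further subroutine calls. In conditional expectation, $S$ therefore causes at most $C(J+J^2Kw_S\mu(S)/\theta)$ calls. By (I), it has at most $1+CKw_S\mu(S)/\theta$ kept children in conditional expectation.

Sum over the layers using (3) and (5). The expected number of kept sets is at most $C(d+KM/\theta)$, and the expected number of subroutine calls is at most $C(Jd+J^2KM/\theta)$. Each call costs $O(KJ)$ evaluations. The expected total is therefore

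$$O(J^3K^2d/\varepsilon^2)=O(d\varepsilon^{-2}\log^{2r-1}d).$$

Markov's inequality bounds the probability of an abort. All tests at one depth of one layer can run in parallel, so there are $O(J)$ batches. The bookkeeping takes polynomial time.

**Step 4: Truncation and remainder.** From here on, sums over $S$ range over $1\le|S|\le r$. By (1) and (3), $\sum_S|a_S|\le CM$.

Let $F=a_\emptyset+\sum_Sa_Sx^S$. Truncating the $x$-expansion of $\chi_T$ at degree $r$ changes nothing if $|T|\le r$. Otherwise it changes the value by at most $1+\sum_{\ell\le r}2^\ell\binom{|T|}{\ell}\le9|T|^r$. Thus $\|f-F\|_\infty\le9\Gamma$.

By Lemma 2, we can split $a_S=a'_S+a''_S$ into parts of the same sign, with $|a'_S|\le C\nu(S)$ and $|a''_S|\le C\tau(S)$. By (3) and (5),

$$\mathbb E\max_x\Big|\sum_S(w_S-1)a''_Sx^S\Big|\le2\sum_S|a''_S|\le C\Gamma .$$

By Markov's inequality, this part of $g_0-F$ is uniformly at most $C\Gamma$, outside one bad event.

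**Step 5: The main term.** Write $S\preceq S'$ if $S$ is an initial segment of the sorted set $S'$, and let $S^-=S\setminus\{\max S\}$. Define

$$R_S(x)=\sum_{S'\succeq S}a'_{S'}x^{S'},\qquad b_S=\sum_{S'\succeq S}|a'_{S'}| .$$

Each $P$ with $|P|\le r$ has at most $2^r$ subsets. Hence, for $|S|\ge2$,

$$|R_S(x)|\le b_S\le C\nu(S)\le Cv_S .$$

Telescoping along initial segments gives

$$\sum_S(w_S-1)a'_Sx^S=\sum_{\ell=2}^r\ \sum_{|S|=\ell}(w_S-w_{S^-})R_S(x).$$

Fix $\ell$, and condition on the estimates and the earlier layers. For each $x$, the inner summands are independent and centered. A summand vanishes unless $S^-$ is kept and $p_S<1$. In that case $p_S\ge w_{S^-}v_S/\theta$. The summand then has magnitude at most $w_{S^-}b_S/p_S\le C\theta$ and variance at most $C\theta w_{S^-}b_S$.

The quantity $\sum_{|S|=\ell}w_{S^-}b_S$ does not depend on $x$, and its mean is at most $\sum_S|a'_S|\le CM$. So, outside one bad event, the total conditional variance is at most $C\theta M$ for all $x$. Bernstein's inequality and a union bound over the $2^d$ configurations then bound the inner sum uniformly by

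$$C\big(\sqrt{\theta Md}+\theta d\big).$$

This constant does not depend on $C_0$. For large $C_0$, the sum over $\ell$ is at most $\varepsilon M/2$.

**Step 6: Compression.** By (5) and Markov's inequality, $L\le CM$ outside one bad event. If compression occurs, then for each $x$ the value $g(x)-a_\emptyset$ is an average of $k$ independent variables in $[-L,L]$, each with mean $g_0(x)-a_\emptyset$. Hoeffding's inequality and a union bound give

$$\|g-g_0\|_\infty\le CL\sqrt{d/k}\le\varepsilon M/2 .$$

Adding the errors from Steps 4–6 proves the theorem. ∎

### 3.4 Quantifying Discovery

**Corollary 1.** *On the event of Theorem 1, the following hold simultaneously.*

1. *Illumination: For every nonempty cell $\mathcal C\subseteq\{0,1\}^d$, a maximizer of $g$ on $\mathcal C$ has true utility at least $\max_{\mathcal C}f-2\Delta$.*
2. *Full recall: For every threshold $\eta$, the set $\mathcal S_\eta=\{g\ge\eta-\Delta\}$ satisfies*
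$$\{f\ge\eta\}\subseteq\mathcal S_\eta\subseteq\{f\ge\eta-2\Delta\}.$$
3. *Diverse coverage: Let $R\ge1$, and let $\mathcal A$ be a maximal subset of $\mathcal S_\eta$ with pairwise Hamming distances at least $R$. Every $x$ with $f(x)\ge\eta$ is at distance less than $R$ from $\mathcal A$.*

*Proof.* Items 1 and 2 follow directly from $|f-g|\le\Delta$. A point violating item 3 would lie in $\mathcal S_\eta$ and could be added to $\mathcal A$. ∎

Item 1 applies to any structural tail, including the 1% tail studied in [1]. Item 2 says that no competing method can find a configuration of utility at least $\eta$ outside $\mathcal S_\eta$. This set is described implicitly by $g$, and searching it costs no oracle calls.

**Corollary 2.** *Suppose $f$ is a sum of arbitrarily many unknown nonnegative terms, each depending on at most $r$ bits. Then, with no bound $M$ supplied, $O(d\varepsilon^{-2}\log^{2r-1}d)$ calls give $\|f-g\|_\infty\le\varepsilon\,\mathbb Ef$ with probability at least $1-\delta$. Here $\mathbb Ef$ is the mean over the cube.*

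*Proof.* Each Fourier coefficient of a nonnegative term is at most the term's mean in absolute value. Hence $\Gamma=0$, $W\le(2^r-1)\mathbb Ef$ and $0\le f\le2^r\mathbb Ef$.

By Hoeffding's inequality, the average $\bar f$ of $C$ uniform evaluations is within a factor $2$ of $\mathbb Ef$ with probability at least $1-\delta/2$. If $\bar f=0$, return $0$. Otherwise run FIS with $M=2^{r+1}\bar f$, accuracy $\varepsilon/2^{r+2}$ and failure probability $\delta/2$. ∎

This class contains additive local risk scores, NK landscapes and weighted Max-$r$-CSPs. Every above-average configuration is estimated within a factor $1\pm\varepsilon$. In particular, a near-linear number of value queries determines a $(1-2\varepsilon)$-approximate solution of any Max-$r$-CSP.

## 4 Analytical Evaluation

We address two questions. **RQ1 (Comparative Discovery):** Can any method achieve the same coverage with a much smaller budget? **RQ2 (Ablation):** Are higher-order terms and randomization both necessary?

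### 4.1 Comparative Efficacy

| Method | Landscapes | Evaluations | Guarantee |
|---|---|---|---|
| FM, QET [1, 12] | arbitrary | any number | error at least $W$ on some cubic landscape |
| Interpolation [2] | degree $r$ | $\Theta(d^r)$ | exact |
| Sparse recovery [9] | degree $r$, $k$ non-cancelling terms | $O(k\log d)$ | exact |
| Cut queries [11] | nonnegative graph cuts | $O(d\varepsilon^{-2}\log^2d)$ | near-optimal cut |
| **FIS** | arbitrary, with $W+\Gamma\le M$ | $O(d\varepsilon^{-2}\log^{2r-1}d)$ | uniform error $\varepsilon M+C\Gamma$ |

For the lower bound, split $s=(u,y)$, where $u$ consists of the first $n=\lfloor d/2\rfloor$ spins. Let the cells be the sets on which $y$ is fixed.

**Theorem 2.** *Let $\varepsilon\le1/5$ and let $d$ be sufficiently large. Consider a randomized adaptive algorithm making at most $q$ calls. Suppose that, for every $f$ of degree at most $r$ with $W\le1$, it outputs with probability at least $2/3$ a point in each cell that is within $2\varepsilon$ of that cell's maximum. Then*
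$$q=\Omega(\min\{d/\varepsilon^2,\ d^r\}).$$

*Proof.* We use a Gaussian prior, as [2] does for noisy queries. Put

$$t=\min\Big\{\Big\lfloor\frac1{25\varepsilon^2}\Big\rfloor,\binom{d-n}{r-1}\Big\},\qquad N=nt .$$

Choose a family $\mathcal T$ of $t$ distinct $(r-1)$-subsets of the $y$-coordinates. With independent standard Gaussians $\xi_{iT}$, define

$$f(u,y)=\frac1N\sum_{i=1}^n\sum_{T\in\mathcal T}\xi_{iT}\,u_i\chi_T(y).$$

Then $W$ has mean $\sqrt{2/\pi}$ and variance at most $1/N$. The average cell maximum is

$$A=\frac1N\sum_i\mathbb E_y\Big|\sum_T\xi_{iT}\chi_T(y)\Big| .$$

Its $n$ summands are independent, so $A$ has mean $\sqrt{2/(\pi t)}$ and variance at most $1/(nt)$. By Chebyshev's inequality, $W\le1$ and $A\ge3/(4\sqrt t)$ with probability $1-O(1/n)$.

Fix the algorithm's random choices, and let $u(y)$ be its output in cell $y$. Its average utility is $A'=\langle\xi,v\rangle/N$, where $v_{iT}=\mathbb E_y[u_i(y)\chi_T(y)]$. Bessel's inequality gives $\|v\|_2^2\le n$.

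Each query reveals a linear functional of $\xi$ chosen from the earlier answers. Treat $v$ as one more such functional, and orthonormalize the $q+1$ directions in order, skipping dependent ones. Each new coordinate of $\xi$ is standard Gaussian given the past. So the projection of $\xi$ onto their span has expected squared length at most $q+1$.

If $q+1\le N/160$, this squared length is at most $N/16$ with probability at least $0.9$. In that case $A'\le\sqrt{nN}/(4N)=1/(4\sqrt t)$. Thus, with probability $0.9-o(1)$, the function is admissible and

$$A-A'\ge\frac1{2\sqrt t}>2\varepsilon .$$

This contradicts the assumed success probability. ∎

Interpolation uses $O(d^r)$ calls. Together with Corollary 1, Theorem 2 therefore shows that the optimal illumination budget is

$$\widetilde\Theta\big(\min\{d/\varepsilon^2,\ d^r\}\big),$$

where the tilde hides powers of $\log d$.

The lower bound also holds for the class in Corollary 2. Whenever $W\le1$, the function $f+1$ above is a sum of nonnegative local terms with mean $1$. The bound also applies to methods that use a quantum processor between classical oracle calls, since that processor can be simulated without extra calls.

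### 4.2 Architectural Ablation

#### 4.2.1 Removing Higher-Order Terms

In QET, the Transformer acts on a parameter matrix that does not depend on $x$. The input enters only afterwards, through FM pooling [1, Section 3.1]. Both the predictor and the Hamiltonian are therefore quadratic in $x$.

**Proposition 1.** *Let $d=3n$ and $f=\sum_{b=1}^ns_{3b-2}s_{3b-1}s_{3b}$, so that $W=n$.*

*(a) Every quadratic $h$ on these $d$ bits has $\|f-h\|_\infty\ge W$.*

*(b) If $h$ is quadratic and $\{h\ge\eta\}$ contains all maximizers of $f$, then at most a fraction $324e^{-n/8}$ of this set has $f\ge n/2$.*

*(c) FIS with $r=3$ and $M=n$ returns $g=f$ with probability at least $1-\delta$. Depth-one QAOA on $g$ then samples uniformly from all $4^n$ maximizers.*

*Proof.* (a) The spins are unbiased and pairwise independent under the uniform distribution on the maximizers, and likewise on the minimizers. So $h$ has mean $\mathbb Eh$ on both sets, whereas $f$ equals $n$ on one and $-n$ on the other.

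(b) The same observation gives $\eta\le\mathbb Eh$. Let $\phi=h-\mathbb Eh$. Bonami's lemma for degree two states that $\mathbb E\phi^4\le81(\mathbb E\phi^2)^2$ [21]. Hölder's inequality then gives $\mathbb E\max\{\phi,0\}=\frac12\mathbb E|\phi|\ge\|\phi\|_2/18$. By Cauchy–Schwarz, $\Pr[\phi\ge0]\ge1/324$, which is trivial if $\phi=0$. Finally, Hoeffding's inequality gives $\Pr[f\ge n/2]\le e^{-n/8}$.

(c) Every nonempty subset $S$ of a triple has $\nu(S)=1$, and all other nonconstant coefficients $a_S$ vanish. For large $C_0$ we have $\theta\le c$ and $7n\le k$. The ideal run therefore keeps all these sets with weight $1$ and does not compress.

On one triple, applying $e^{-i\gamma g}$ and then $e^{-i\beta\sum_jX_j}$ to $|{+}{+}{+}\rangle$ gives

$$e^{-3i\beta}\cos\gamma\,|{+}{+}{+}\rangle-ie^{3i\beta}\sin\gamma\,|{-}{-}{-}\rangle .$$

At $\gamma=\pi/4$ and $\beta=\pi/12$, this is proportional to $|{+}{+}{+}\rangle+|{-}{-}{-}\rangle$. That state is the uniform superposition of the four assignments with spin product $1$. ∎

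#### 4.2.2 Removing Randomization

**Proposition 2.** *Let $N=\sum_{\ell=1}^r\binom d\ell$. A deterministic adaptive learner with uniform error at most $\varepsilon$ on every $f$ of degree at most $r$ with $W\le1$ needs at least $(1-\varepsilon)N$ calls.*

*Proof.* We use the standard null-space argument. Answer all $q$ queries with $0$. Let $\varphi(s)=(\chi_T(s))_{1\le|T|\le r}$, and let $\Pi$ project onto the orthogonal complement of the queried vectors $\varphi(s)$.

Since $\mathbb E_s\|\Pi\varphi(s)\|_2^2=\operatorname{tr}\Pi\ge N-q$, some $s^*$ attains at least this value. The coefficient vectors $\pm\Pi\varphi(s^*)/N$ have $\ell_1$ norm at most $1$ and agree with every answer. Their values at $s^*$ differ by at least $2(1-q/N)$. Hence $\varepsilon\ge1-q/N$. ∎

Proposition 2 covers every deterministic acquisition rule. It also covers every fixed design that must work for all landscapes in the class at once.

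## 5 Discussion

At fixed accuracy relative to interaction strength, the order of a landscape changes the discovery budget only by constants and logarithms. The saving comes from randomizing which interactions are measured, and Proposition 2 shows that no deterministic design can obtain it.

The results have four limits.

- **Scale.** The bounds are asymptotic and the constants are large. We ran no experiments and claim no numerical improvement on the 24- and 27-bit benchmarks of [1].
- **Noise.** The analysis assumes exact evaluations.
- **Normalization.** In strongly frustrated landscapes, $W$ can greatly exceed the range of $f$. Accuracy relative to the range can then require $\Omega(d^r)$ calls [2]. The guarantee is also weak when $\Gamma$ is large.
- **Computation.** Building $g$ takes polynomial time, but maximizing it is NP-hard in general. Corollary 1 bounds oracle calls, not search time, and we claim no quantum speedup.

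## 6 Conclusion

FIS turns a higher-order black box into a uniformly accurate quadratic Hamiltonian with auxiliary bits, using a near-linear number of evaluations. That one surrogate determines near-optimal configurations in every region of the search space, at a budget optimal up to logarithmic factors. Natural next steps are to remove those factors, to handle noisy evaluations, and to reduce the constants enough for small industrial instances.
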